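\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\overset{\P}{\longrightarrow}}

\title[Local asymptotic properties for a multi-type CBI process]{Local asymptotic properties for the drift matrix of a multi-type CBI process}
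\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an irreducible $d$-type continuous-state branching process with immigration, with a Brownian part and with branching and immigration jumps, whose whole drift matrix is unknown. It is observed over a growing time interval, either continuously or with an arbitrary vanishing step. We find the limit of the local likelihood ratios at every value of the matrix. If $s$ is its Perron eigenvalue, the model is locally asymptotically normal (LAN) for $s<0$ and locally asymptotically quadratic (LAQ) for $s=0$. For $s>0$ it is locally asymptotically mixed normal (LAMN) if and only if no eigenvalue has real part $s/2$ and every eigenvalue with larger real part has a one-dimensional eigenspace. With branching jumps, sampling loses information beyond a sharp threshold on the step, and we compute the loss. One least squares estimator attains the rates wherever the information is nondegenerate. Finally, for jump-type Cox--Ingersoll--Ross processes, a consistent estimator of the drift matrix exists if and only if $d\le2$.
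\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$. Our model is the $d$-type continuous-state branching process with immigration (CBI process) $Y=(Y^1,\dots,Y^d)^\top$ which starts at $y_0$ and solves
\begin{equation}\label{sde}
dY_t=(a+BY_t)\,dt+D(Y_t)^{1/2}dW_t+dJ_t+\sum_{i=1}^d\int_{\R_+^d\times\R_+}z\,\mathbf 1_{\{x\le Y^i_{t-}\}}\widetilde\Pi_i(dt,dz,dx).
\end{equation}
Here $D(y)=\operatorname{diag}(\sigma_1^2y_1,\dots,\sigma_d^2y_d)$, $W$ is a standard Brownian motion in $\R^d$, $J$ is a driftless $\R^d_+$-valued subordinator with L\'evy measure $m$, and $\widetilde\Pi_i$ is a compensated Poisson measure with intensity $dt\,\mu_i(dz)\,dx$. These noises are independent and generate the filtration $(\cF_t)$. The last term of \eqref{sde} carries the branching jumps. When all the $\mu_i$ vanish we write $\mu=0$, and $Y$ is the $d$-dimensional jump-type Cox--Ingersoll--Ross (CIR) process. Two conditions are in force throughout.
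\begin{itemize}
\item[\bf(A1)] $\int|z|^qm(dz)<\infty$ for $q\ge1$, $\int|z|^q\mu_i(dz)<\infty$ for $q\ge2$, and $\int z_j\mu_i(dz)<\infty$ for $j\ne i$.
\item[\bf(A2)] $2a_i>\sigma_i^2>0$ for all $i$, and $y_0\in(0,\infty)^d$.
\end{itemize}
The unknown parameter is the drift matrix $B$, all other coefficients being known. It ranges over
\[
\Theta=\Big\{B\in\R^{d\times d}\text{ irreducible}:\ B_{ji}\ge\int z_j\,\mu_i(dz)\text{ for all }j\ne i\Big\}.
\]
The inequalities are the admissibility conditions that keep $Y$ in $\R_+^d$. We write $\P_y$ and $\E_y$ when the initial value is $y$.

\begin{proposition}[{\cite{BLP,DFS}; see \cite[Section 2]{BPP}}]
Equation \eqref{sde} has a pathwise unique strong solution in $\R_+^d$. For $x\in\R_+^d$,
\begin{equation}\label{laplace}
\E_ye^{-x^\top Y_t}=\exp\Big\{-y^\top\psi_t(x)-\int_0^t\Big(a^\top\psi_r(x)+\int(1-e^{-z^\top\psi_r(x)})m(dz)\Big)dr\Big\},
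\end{equation}
where $\psi_t(x)\in\R_+^d$ solves $\psi_0(x)=x$ and $\partial_t\psi^i_t=\Phi_i(\psi_t)$, with
\[
\Phi_i(x)=(B^\top x)_i-\tfrac12\sigma_i^2x_i^2-\int(e^{-x^\top z}-1+x^\top z)\mu_i(dz).
\]
\end{proposition}

In particular the branching property holds: the process started at $y+y'$ is distributed as the process started at $y$ plus an independent process without immigration started at $y'$. Put $\bar a=a+\int z\,m(dz)$ and $V(y)=D(y)+\sum_iy_i\int zz^\top\mu_i(dz)$. Then
\begin{equation}\label{voc}
Y_t=e^{Bt}y_0+\int_0^te^{B(t-r)}(\bar a\,dr+dM_r),\qquad d\langle M\rangle_t=\Big(V(Y_t)+\int zz^\top m(dz)\Big)dt,
\end{equation}
for a martingale $M$. By the Perron--Frobenius theorem, $B$ has a simple real eigenvalue $s$ which exceeds the real parts of all the others. Its right and left eigenvectors $u,v$ are positive, and we normalize them by $\mathbf 1^\top u=v^\top u=1$. The cases $s<0$, $s=0$ and $s>0$ are called subcritical, critical and supercritical.

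The likelihood theory of these models has been developed for $d=1$. The CIR diffusion is treated by Overbeck \cite{O98} for continuous observations and by Ben Alaya, Kebaier and Tran \cite{BKT} for discrete ones. Ning \cite{Ning} recently reached the strict Feller condition in the ergodic case. For the jump-type CIR process, Barczy et al.\ \cite{BBKP} study the maximum likelihood estimator (MLE) of the growth rate. Our starting point is the work of Ben Alaya, Kebaier, Pap and Tran \cite{BKPT}, who prove that this one-parameter model is LAN, LAQ or LAMN according as $s<0$, $s=0$ or $s>0$. Their discrete results assume $a/\sigma^2>(15+\sqrt{185})/4$ and, for $s\ge0$, a bound on the step.

For $d\ge2$, the results known to us concern least squares estimators for two types at a fixed step. Xu \cite{Xu} considers subcritical diffusions, and Barczy, K\"ormendi and Pap \cite{BKP} consider critical processes with a doubly symmetric drift matrix. For supercritical multi-type Galton--Watson processes see \cite{AK,MT}; the MLEs there use the numbers of offspring by type of parent, which have no counterpart in our data. We know of no description of the limit experiments of a multi-type CBI process.

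This paper gives that description for every $d$ and every $B\in\Theta$. Three phenomena appear which are absent from the model of \cite{BKPT}.
\begin{enumerate}
\item The whole spectrum matters, not only the sign of $s$. Rates $\sqrt T$, integer powers of $T$ and exponential rates coexist in one model. A supercritical model need not be LAMN, or even LAQ, and Theorem \ref{thm:super} gives the exact conditions.
\item If $s\ge0$ and there are branching jumps, high-frequency sampling can lose information. There is no loss exactly when the step times the population size tends to zero. Theorem \ref{thm:disc} computes the limit experiment in all regimes.
\item If $\mu=0$ and $d\ge3$, no estimator of $B$ is consistent on $\Theta$, even with continuous observations (Theorem \ref{thm:no}).
\end{enumerate}

The role of the line $\operatorname{Re}\lambda=s/2$ in the fluctuations of supercritical branching processes goes back to Kesten and Stigum \cite{KS}; see Barczy, Palau and Pap \cite{BPP} for CBI processes. The critical scaling limit is due to Barczy and Pap \cite{BP}. Our strategy is to divide $Y$ by the square root of the population size. The result behaves like an autoregression with stable, unit and explosive roots, and the limit experiments resemble those of \cite{CW,J95}. In autoregressions, repeated explosive roots are known to make least squares inconsistent \cite{PM}. Theorem \ref{thm:no} shows that in our model the obstruction applies to all estimators.

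For discrete data we condition the continuous likelihood on the sample, an idea found in \cite{LY} and used for CIR models in \cite{BDW,Ning}. Those two papers recover the continuous score from the sample. The main difficulty here is that such a recovery is in general impossible, since many branching jumps fall into one sampling interval. We therefore need the limit of a conditional expectation, which weak convergence does not provide. We obtain it from convergence in total variation, by means of the smoothing method of Debussche and Romito \cite{DR} (applied to densities of CBI processes in \cite{FJR}).

Section \ref{sec:results} states the theorems, and Section \ref{sec:proofs} proves them. Section \ref{sec:tech} contains the two propositions on discrete likelihoods. Section \ref{sec:negl} deals with the negligible terms. Appendix A proves the facts about $Y$ that are used along the way, and Appendix B lists standard tools.

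\section{Main results}\label{sec:results}

We observe either the path $(Y_t)_{t\le T}$, or its values at the times $t_k=k\Delta$, $0\le k\le n$. In both cases $T=n\Delta\to\infty$ and $\Delta=\Delta_n\to0$; for continuous observations the grid is only a tool of proof. The law of the observation is $\P_n^B$, and $\P,\E$ refer to the true value $B\in\Theta$. We abbreviate $D=D(u)$ and $V=V(u)$, so that $V\ge D>0$, and $V=D$ if and only if $\mu=0$.

\smallskip\noindent\emph{The rate.} Let $A=B-\frac12\max(s,0)\Id$. Let $P_-,P_0,P_+$ be the spectral projections of $A$ for the eigenvalues with negative, zero and positive real part. Write $P_0=\sum_{\ell,j}x_{\ell j}w_{\ell j}^\top$ in dual complex Jordan bases, closed under conjugation, where
\[
w_{\ell j}^\top A=\ii\omega_\ell w_{\ell j}^\top+w_{\ell,j-1}^\top\quad(j\ge1),\qquad w_{\ell0}=0 .
\]
Thus $P_-=\Id$ if $s<0$, while $P_0=uv^\top$ and $P_+=0$ if $s=0$. The local parameter is $B+h\varphi_T$, with $h\in\R^{d\times d}$ and the real matrix
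\begin{equation}\label{rate}
\varphi_T=T^{-1/2}P_-+\sum_{\ell,j}T^{-j}x_{\ell j}w_{\ell j}^\top+e^{-AT}P_+ .
\end{equation}
Constants $C,c>0$ do not depend on $t,T,\Delta$. The Jordan form gives, for $T\ge1$ and $0\le t\le T$,
\begin{equation}\label{ratebounds}
|\varphi_T|\le CT^{-1/2},\qquad|\varphi_TB\varphi_T^{-1}|\le C,\qquad|\varphi_Te^{At}P_0|\le C/T .
\end{equation}
We call $B$ \emph{regular} if $s\le0$, or if $s>0$ and every eigenvalue of $B$ with real part larger than $s/2$ has a one-dimensional eigenspace.

\smallskip\noindent\emph{The local properties.} We say that the model has the \emph{local limit} $(U,I)$ at $B$ if there are linear forms $U_n$ and quadratic forms $I_n$ on $\R^{d\times d}$, depending only on $B$ and the observation, with the following properties. First,
\[
\log\frac{d\P_n^{B+h_n\varphi_T}}{d\P_n^B}=U_n(h_n)-\tfrac12I_n(h_n)+o_\P(1)
\]
for each bounded sequence $(h_n)$ with $B+h_n\varphi_T\in\Theta$. Second, $(U_n,I_n)\to(U,I)$ in law, and $\E e^{U(h)-I(h)/2}=1$ for all $h$. The model is LAQ if moreover $I$ is almost surely positive definite. It is LAMN if in addition $U$ is, given $I$, centered Gaussian with variance $I$. It is LAN if furthermore $I$ is deterministic.

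\subsection{Continuous observations}

\begin{lemma}\label{lem:girsanov}
On bounded time intervals, $Y$ stays almost surely in a compact subset of $(0,\infty)^d$. For $B,B'\in\Theta$ the laws of $(Y_t)_{t\le T}$ are equivalent, and under $B$
\begin{equation}\label{girsanov}
\log\frac{d\P_n^{B'}}{d\P_n^B}=\int_0^Tg_t^\top dW_t-\frac12\int_0^T|g_t|^2dt,\qquad g_t=D(Y_t)^{-1/2}(B'-B)Y_t .
\end{equation}
\end{lemma}

\subsubsection{Subcritical case}

\begin{theorem}\label{thm:sub}
If $s<0$, then $Y_t$ converges in law to a probability $\pi$ on $(0,\infty)^d$, and the model is LAN at $B$ with
$I(h)=\int(hy)^\top D(y)^{-1}hy\,\pi(dy)$.
\end{theorem}

\subsubsection{Critical case}
For $s\ge0$ we describe the limits in terms of symmetric matrices $\cJ_t$, $0\le t\le1$, with $V^{-1}\le\cJ_t\le D^{-1}$. They measure the information available at time $tT$, and they are equal to $D^{-1}$ for continuous observations. Set
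\[
\Sigma=\int_0^\infty e^{At}P_-VP_-^\top e^{A^\top t}dt,\qquad I_-(h)=\int_0^1\tr(h\Sigma h^\top\cJ_t)\,dt .
\]
Let $s=0$. Take a Brownian motion $\cM$ with covariance $V$, and let
\begin{equation}\label{cir}
d\cY_t=v^\top\bar a\,dt+\sqrt{\cY_t}\,v^\top d\cM_t,\qquad\cY_0=0 .
\end{equation}
For $\cJ$ adapted to $\cM$, put $\cS_t=V^{-1}\cM_t+\int_0^t(\cJ_r-V^{-1})^{1/2}d\mathcal W_r$, where $\mathcal W$ is an independent standard Brownian motion. Define
\begin{equation}\label{limcrit}
U(h)=\int_0^1\sqrt{\cY_t}\,(hu)^\top d\cS_t+G(h),\qquad I(h)=\int_0^1\cY_t(hu)^\top\cJ_thu\,dt+I_-(h),
\end{equation}
where $G$ is, given $(\cM,\cS)$, a centered Gaussian linear form with variance $I_-$.

\begin{theorem}\label{thm:crit}
If $s=0$, the model has the local limit \eqref{limcrit} with $\cJ\equiv D^{-1}$. It is LAQ and not LAMN.
\end{theorem}

\subsubsection{Supercritical case}
The next lemma is close to results of \cite{BPP}. Appendix A proves it in the form needed here. The norm of $L^q(\P)$ is $\|\cdot\|_q$.

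\begin{lemma}\label{lem:xi}
Let $s>0$ and $q\ge2$. The limit $\xi=\lim_te^{-Bt}P_+Y_t$ exists almost surely and in $L^q$. With $\Xi=v^\top\xi$,
\[
\big\|\sup_{r\ge t}|e^{-sr}Y_r-\Xi u|\big\|_q\le Ce^{-ct}.
\]
If $w$ is a left eigenvector of $B$ whose eigenvalue has real part larger than $s/2$, then $w^\top\xi\neq0$ almost surely. In particular $\Xi>0$.
\end{lemma}

Let $\cJ$ be deterministic, and let $\omega,\omega'$ range over the distinct values of the $\omega_\ell$. Take jointly Gaussian continuous martingales $\cZ^\omega=(\cM^\omega,\cS^\omega)$ in $\mathbb C^{2d}$, started at $0$ and independent of $\xi$, such that $\cZ^{-\omega}=\overline{\cZ^\omega}$ and
\begin{equation}\label{brackets}
d\langle\cZ^\omega,\cZ^{-\omega'}\rangle_t=\mathbf 1_{\{\omega=\omega'\}}\begin{pmatrix}V&\Id\\ \Id&\cJ_t\end{pmatrix}dt .
\end{equation}
Put
\begin{equation}\label{calX}
\cX^\omega_t=\sum_{\ell:\,\omega_\ell=\omega}\sum_jx_{\ell j}\int_0^t\frac{(t-r)^{j-1}}{(j-1)!}\,w_{\ell1}^\top d\cM^\omega_r,
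\end{equation}
\begin{equation}\label{U0}
U_0(h)=\sum_\omega\int_0^1(h\cX_t^\omega)^\top d\cS_t^{-\omega},\qquad I_0(h)=\sum_\omega\int_0^1(h\cX_t^\omega)^*\cJ_t\,h\cX^\omega_t\,dt .
\end{equation}
For $\xi$-measurable matrices $\cJ_t^+$, $t\ge0$, again between $V^{-1}$ and $D^{-1}$, define
\begin{equation}\label{limsuper}
I_+(h)=\frac1\Xi\int_0^\infty(he^{-At}\xi)^\top\cJ^+_t\,he^{-At}\xi\,dt,\qquad U=U_0+G,\qquad I=I_-+I_0+I_+ ,
\end{equation}
where $G$ is, given $\xi$ and the $\cZ^\omega$, a centered Gaussian linear form with variance $I_-+I_+$.

\begin{theorem}\label{thm:super}
If $s>0$, the model has the local limit \eqref{limsuper} with $\cJ\equiv\cJ^+\equiv D^{-1}$. It is LAQ if $B$ is regular; otherwise $I$ is almost surely singular. It is LAMN if and only if $B$ is regular and has no eigenvalue with real part $s/2$.
\end{theorem}

\subsection{Discrete observations}
Let $\mathcal L$ be the centered L\'evy process with Gaussian covariance $D$ and L\'evy measure $\sum_iu_i\mu_i$. For $0<r<\infty$ let $p_r$ be the density of $\mathcal L_r/\sqrt r$. Let $p_0$ and $p_\infty$ be the densities of $\mathcal N(0,D)$ and $\mathcal N(0,V)$. The Fisher information for location
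\[
\cI(r)=\int_{\R^d}\frac{\nabla p_r\nabla p_r^\top}{p_r}\,dx,\qquad r\in[0,\infty],
\]
runs from $\cI(0)=D^{-1}$ to $\cI(\infty)=V^{-1}$.

\begin{theorem}\label{thm:disc}
Suppose that $(Y_{t_k})_{0\le k\le n}$ is observed.
\begin{itemize}
\item[(i)] If $s<0$, Theorem \ref{thm:sub} holds unchanged.
\item[(ii)] If $s=0$ and $\Delta T\to\rho\in[0,\infty]$, Theorem \ref{thm:crit} holds with $\cJ_t=\cI(\rho\cY_t)$.
\item[(iii)] If $s>0$, $\Delta e^{sT}\to\rho\in[0,\infty]$ and $\log(1/\Delta)/(sT)\to\tau\in[0,\infty]$, Theorem \ref{thm:super} holds with
\[
\cJ_t=D^{-1}\mathbf 1_{\{t<\tau\}}+V^{-1}\mathbf 1_{\{t\ge\tau\}},\qquad\cJ_t^+=\cI(\rho\,\Xi e^{-st}).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The limits $\rho$ and $\tau$ exist along subsequences, so they do not restrict the step. If $\mu=0$ then $\cI\equiv D^{-1}$ and they play no role. If $\mu\ne0$ then $\cI(r)\le D^{-1}$ and $\cI(r)\ne D^{-1}$ for all $r>0$ (Proposition \ref{prop:step}). Hence for $s\ge0$ the discrete and continuous local limits coincide if and only if $\mu=0$ or $\rho=0$. This loss already occurs for $d=1$. For $d=1$ and $\mu=0$ our limits are those of \cite{BKPT}, with $B=-b$.
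\end{remark}

\subsection{Estimation}
For continuous observations, let $\widehat B_n$ maximize the quadratic function \eqref{girsanov} of $B'\in\R^{d\times d}$. Changing $B$ only adds a constant to this function, so $\widehat B_n$ is a statistic, the MLE. For discrete observations we use the weights of Wei and Winnicki \cite{WW}. Let $\widetilde B_n$ be any measurable choice of a solution $B'$, with $|B'|\le\Delta^{-1/2}$, of
\begin{equation}\label{wls}
\mathcal E_n(B'):=\sum_{k<n}\Big(Y_{t_{k+1}}-e^{B'\Delta}Y_{t_k}-\int_0^\Delta e^{B'r}\bar a\,dr\Big)\frac{Y_{t_k}^\top}{1+\mathbf 1^\top Y_{t_k}}=0,
\end{equation}
and let $\widetilde B_n=0$ if there is none. This estimator needs no knowledge of the spectrum of $B$, of $\sigma$ or of $\mu$.

We call an estimator $B_n$ \emph{central} if $(B_n-B)\varphi_T^{-1}=\arg\max(U_n-\frac12I_n)+o_\P(1)$. Its normalized error then converges in law to $\arg\max(U-\frac12I)$. At interior points of $\Theta$ where LAMN holds, a central estimator is efficient in the sense of the convolution theorem \cite{J82}.

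\begin{theorem}\label{thm:est}
Let $B$ be regular. Then $\widehat B_n$ is central, and $(\widetilde B_n-B)\varphi_T^{-1}=O_\P(1)$. Moreover, $\widetilde B_n$ is central for the discrete experiment in each of the following cases:
\[
s\ge0\text{ and }\mu=0;\qquad s=0\text{ and }\rho=\infty;\qquad s>0\text{ and }\tau=0 .
\]
\end{theorem}

Regularity cannot be removed by choosing a better estimator. Below, $\P^B$ is the law of the whole path $(Y_t)_{t\ge0}$.

\begin{theorem}\label{thm:no}
Let $\mu=0$.
\begin{itemize}
\item[(i)] Let $s>0$, and let $\lambda=s/2+\delta$, $\delta>0$, be a real double eigenvalue of $B$ with independent real left eigenvectors $w',w''$. Assume that the other eigenvalues with real part larger than $s/2$ are simple. For $\theta\in[0,1]$ put
\[
w_\theta=\frac{w'-\theta w''}{|D^{1/2}(w'-\theta w'')|},\qquad B_\theta=B-2\delta Dw_\theta w_\theta^\top,
\]
and assume $B_\theta\in\Theta$. Then every $\P^{B_\theta}$ is singular with respect to $\P^B$, but
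$\int_0^1\P^{B_\theta}d\theta\ll\P^B$. An estimator which is consistent at $B$ is inconsistent at $B_\theta$ for almost every $\theta$.
\item[(ii)] For continuous as well as for discrete observations, there is an estimator which is consistent at every point of $\Theta$ if and only if $d\le2$.
\end{itemize}
\end{theorem}

\begin{example}
Take $\mu=0$, $d\ge2$ and the symmetric migration matrix $B=\lambda\Id+\frac{s-\lambda}d\mathbf 1\mathbf 1^\top$, with $s>\max(\lambda,0)$. The vector $Bu$ is estimated at the rate $e^{sT/2}$ whenever $B$ is regular. The remaining $d(d-1)$ coordinates have the rate $\sqrt T$ if $\lambda<s/2$, and LAMN holds. They have the rate $T$ if $\lambda=s/2$, and the limit is of unit root type. If $\lambda>s/2$ and $d=2$, the rate is $e^{(\lambda-s/2)T}$ and LAMN holds again. If $\lambda>s/2$ and $d\ge3$, then $B$ is not regular.
\end{example}

\begin{remark}
We do not treat reducible matrices, infinite variance, or an unknown vector $a$. Outside the three cases listed in Theorem \ref{thm:est}, we prove only that $\widetilde B_n$ attains the rate \eqref{rate}.
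\end{remark}

\section{Proof of main results}\label{sec:proofs}

We begin with the statements on which the proofs rest. Put $N(y)=1+v^\top y$, $N_t=N(Y_t)$ and
\[
Q_t=\frac{N_t}{\min_iY^i_t},\qquad R_t=\frac{P_-Y_t}{\sqrt{N_t}},\qquad f_t=\frac{\varphi_TY_t}{\sqrt{N_t}} .
\]
We write $\underline t=t_k$ for $t\in[t_k,t_{k+1})$ and $\E_k=\E[\,\cdot\,|\cF_{t_k}]$. Sums over $k$ run from $0$ to $n-1$ unless stated otherwise. Define
\[
Z_k=\frac{W_{t_{k+1}}-W_{t_k}}{\sqrt\Delta},\qquad S_k=\E[Z_k\,|\,Y_{t_k},Y_{t_{k+1}}],\qquad\eta_k=\frac{Y_{t_{k+1}}-\E_kY_{t_{k+1}}}{\sqrt{\Delta N_{t_k}}} .
\]
All three are martingale differences.

\begin{lemma}\label{lem:mom}
Let $q\ge2$ and $\Delta\le1$.
\begin{itemize}
\item[(i)] $\E_y|Y_t-e^{Bt}y|^q\le C_LN(y)^{q/2}$ for $t\le L$. Also $\E_k|\eta_k|^2\le C$ and $\E_k|\eta_k|^4\le C/\Delta$.
\item[(ii)] $\|N_t\|_q$ is at most $C$, $C(1+t)$ or $Ce^{st}$ according as $s<0$, $s=0$ or $s>0$.
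\item[(iii)] $\sup_{t\ge1}\|Q_t\|_p<\infty$ for some $p>1$.
\item[(iv)] If $s\ge0$, then $\sup_t\|R_t\|_q<\infty$.
\end{itemize}
\end{lemma}

The first proposition expresses the discrete likelihood through the $S_k$, and the second computes their covariance.

\begin{proposition}\label{prop:transfer}
Let $L_n$ be uniformly integrable likelihood ratios of the form \eqref{girsanov}, with $B'$ depending on $n$. Let $\gamma_k\in\R^d$ be a function of $n$ and $Y_{t_k}$ such that
\begin{equation}\label{freeze}
\sum_k\int_{t_k}^{t_{k+1}}|g_t-\gamma_k|^2dt\toP0,\qquad\Delta\max_k|\gamma_k|^2\toP0,\qquad\Delta\sum_k|\gamma_k|^2=O_\P(1).
\end{equation}
Then the log-likelihood ratio of the discrete sample equals
\[
\sqrt\Delta\sum_k\gamma_k^\top S_k-\frac\Delta2\sum_k\gamma_k^\top\E_k[S_kS_k^\top]\gamma_k+o_\P(1).
\]
\end{proposition}

\begin{proposition}\label{prop:step}
Let $\Delta\to0$, let $y$ depend on $\Delta$, and write $Z,S,\eta$ for $Z_0,S_0,\eta_0$ under $\P_y$.
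\begin{itemize}
\item[(i)] If $y$ stays in a compact subset of $(0,\infty)^d$, then $\E_y|S-Z|^2\to0$.
\item[(ii)] If $y/N(y)\to u$ and $\Delta N(y)\to r\in[0,\infty]$, then
\[
\E_y\eta\eta^\top\to V,\qquad\E_yS\eta^\top=\E_yZ\eta^\top\to D^{1/2},\qquad\E_ySS^\top\to D^{1/2}\cI(r)D^{1/2}.
\]
\item[(iii)] $\cI$ is continuous on $[0,\infty]$ and $V^{-1}\le\cI\le D^{-1}$. If $\mu\ne0$ and $r>0$, then $\cI(r)\ne D^{-1}$.
\end{itemize}
\end{proposition}

The last two lemmas concern $s\ge0$. Put $\varrho_t=T$ if $s=0$ and $\varrho_t=e^{st}$ if $s>0$, and let $\nu_t=N_t/\varrho_t$. For $s>0$, Lemmas \ref{lem:girsanov} and \ref{lem:xi} show that almost surely
\begin{equation}\label{as}
\nu_t\to\Xi,\qquad Y_t/N_t\to u,\qquad\inf_t\nu_t>0,\qquad\sup_tQ_t<\infty,
\end{equation}
and both convergences are exponentially fast.

\begin{lemma}\label{lem:avg}
If $s=0$, then $(\nu_{Tt})_{t\le1}$ converges in law to $\cY$. If $s\ge0$, $t\le1$ and $\omega\in\R$, then
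\[
\int_0^t(R_{Tr}R_{Tr}^\top-\Sigma)\,dr\toP0,\qquad\int_0^te^{\ii\omega Tr}R_{Tr}\,dr\toP0 .
\]
\end{lemma}

\begin{lemma}\label{lem:negl}
Let $s\ge0$ and $\eps>0$. Then $\Delta\sum_k|f_{t_k}|^2=O_\P(1)$, and the following tend to $0$ in probability:
\begin{gather*}
\Delta\max_k|f_{t_k}|^2,\qquad\int_0^T|f_t-f_{\underline t}|^2dt,\qquad\int_0^T|D(Y_t/N_t)^{-1/2}-D^{-1/2}|^2|f_t|^2dt,\\
\sum_k\big(n^{-1}+\Delta|f_{t_k}|^2\big)\mathbf 1_{\{|Y_{t_k}/N_{t_k}-u|>\eps\}} .
\end{gather*}
If $s>0$, then also $\|\sqrt{\nu_t}(P_-+P_0)f_t\|_4\le CT^{-1/2}$ for $t\le T$.
\end{lemma}

Once the continuous model is known to have a local limit, its likelihood ratios along bounded sequences $(h_n)$ are uniformly integrable. Indeed they have mean one, and so do all their limits in law. This is how the first hypothesis of Proposition \ref{prop:transfer} will be met.

\subsection{Proof of Theorems \ref{thm:sub} and \ref{thm:disc}(i)}
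\begin{proof}
Couple the processes started at $y$ and $y'$ through the one started at their coordinatewise minimum, using the branching property. Their mean distance at time $t$ is at most $Ce^{st}|y-y'|$. Hence $Y_t$ converges in law to an invariant probability $\pi$, and the covariance of $F(Y_t)$ and $F(Y_{t+r})$ is $O(e^{sr})$ for bounded Lipschitz $F$. This gives
\begin{equation}\label{lln}
\frac1T\int_0^TF(Y_t)\,dt\toP\int F\,d\pi .
\end{equation}
By Lemma \ref{lem:mom}, the laws of $Y_t$, $t\ge1$, are tight in $(0,\infty)^d$, and $N_tQ_t$, $t\ge1$, is bounded in $L^p$ for some $p>1$. Bounded initial time intervals are negligible by Lemma \ref{lem:girsanov}. So \eqref{lln} extends to continuous $F$ on $(0,\infty)^d$ with $|F(Y_t)|\le CN_tQ_t$. This includes $F(y)=|D(y)^{-1/2}hy|^2$.

The martingale central limit theorem applied to \eqref{girsanov} now gives the local limit. By \eqref{voc}, the covariance matrix of $\pi$ is at least $\int_0^\infty e^{Bt}D(\bar y)e^{B^\top t}dt>0$, where $\bar y$ is the mean of $\pi$. Thus $I$ is positive definite.

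For discrete data take $\gamma_k=g_{t_k}$. Since $\E|Y_t-Y_{\underline t}|\le C\sqrt\Delta$, the tightness and the $L^p$ bound above give \eqref{freeze}. With Proposition \ref{prop:step}(i) they also give $\Delta\sum_k|\gamma_k|^2\E_k|S_k-Z_k|^2\toP0$. We may therefore replace $S_k$ by $Z_k$ in Proposition \ref{prop:transfer}, so the discrete and continuous local limits agree.
\end{proof}

\subsection{Proof of Theorems \ref{thm:crit}, \ref{thm:super} and \ref{thm:disc}(ii)--(iii)}
\begin{proof}
\emph{Step 1: reduction.} Set $(\zeta_k,\cJ_{n,k})=(D^{-1/2}Z_k,D^{-1})$ for continuous observations and $(\zeta_k,\cJ_{n,k})=(D^{-1/2}S_k,\cI(\Delta N_{t_k}))$ for discrete ones. Define
\begin{equation}\label{UnIn}
U_n(h)=\sqrt\Delta\sum_k\zeta_k^\top hf_{t_k},\qquad I_n(h)=\Delta\sum_k(hf_{t_k})^\top\cJ_{n,k}\,hf_{t_k}.
\end{equation}
We claim that
\begin{equation}\label{cov}
\E_k\Big[\binom{\eta_k}{\zeta_k}\binom{\eta_k}{\zeta_k}^{\!\top}\Big]=\begin{pmatrix}V&\Id\\ \Id&\cJ_{n,k}\end{pmatrix}+\eps_k,\qquad\sum_k\big(n^{-1}+\Delta|f_{t_k}|^2\big)|\eps_k|\toP0 .
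\end{equation}
Indeed $\eps_k$ is bounded. By Proposition \ref{prop:step} and compactness of $[0,\infty]$, it is uniformly small when $\Delta$ and $|Y_{t_k}/N_{t_k}-u|$ are small. Lemma \ref{lem:negl} then gives \eqref{cov}.

For $B'=B+h\varphi_T$ we have $g_t=D(Y_t/N_t)^{-1/2}hf_t$. By Lemma \ref{lem:negl}, \eqref{freeze} holds with $\gamma_k=D^{-1/2}hf_{t_k}$, uniformly for bounded $h$. So the continuous log-likelihood ratio is $U_n(h)-\frac12I_n(h)+o_\P(1)$. By Proposition \ref{prop:transfer} and \eqref{cov}, the same holds for the discrete one as soon as the continuous case is settled. It remains to study $(U_n,I_n)$, which we do for both schemes at once.

\smallskip\emph{Step 2: the driving martingales.} For $t\in[0,1]$ put $\cJ_t^n=\cJ_{n,\lfloor nt\rfloor}$ and
\[
\cZ^{n,\omega}_t=(\cM_t^{n,\omega},\cS^{n,\omega}_t)=\frac1{\sqrt n}\sum_{k<\lfloor nt\rfloor}e^{-\ii\omega t_k}(\eta_k,\zeta_k),\qquad\cG^n_t(h)=\frac1{\sqrt n}\sum_{k<\lfloor nt\rfloor}\zeta_k^\top hR_{t_k}.
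\]
Then $U_n(hP_-)=\cG_1^n(h)$. By Lemma \ref{lem:mom}, the fourth moments of the increments of these martingales add up to $O(1/T)$.

We have $\Delta N_{Tt}=\Delta T\nu_{Tt}$ if $s=0$, and $\Delta N_{Tt}=\Delta e^{sTt}\nu_{Tt}$ if $s>0$. Also $\cY_t>0$ almost surely for each $t>0$. By Lemma \ref{lem:avg} and \eqref{as}, $\cJ^n$ therefore converges in law in $L^2[0,1]$ to the process $\cJ$ of the relevant theorem. For $s=0$ this holds jointly with the convergence of $\nu_{T\cdot}$.

By \eqref{cov} and Lemma \ref{lem:negl}, the predictable brackets equal, up to $o_\P(1)$, time integrals of products of two kinds of factors. The slow factors are entries of $V$, $\Id$ or $\cJ^n_r$. The fast factors are $e^{\ii\omega Tr}$, $e^{\ii\omega Tr}R_{Tr}$ or $R_{Tr}R_{Tr}^\top$, for various real $\omega$. Lemmas \ref{lem:avg} and \ref{lem:weak} allow us to replace the fast factors by $\mathbf 1_{\{\omega=0\}}$, $0$ and $\Sigma$ respectively.

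Lemma \ref{lem:mart} now gives tightness. Every limit point consists of continuous martingales $\cZ^\omega$ and $\cG(h)$ which satisfy \eqref{brackets} and
\begin{equation}\label{bracketG}
\langle\cG(h),\cZ^\omega\rangle=0,\qquad d\langle\cG(h)\rangle_t=\tr(h\Sigma h^\top\cJ_t)\,dt .
\end{equation}

\smallskip\emph{Step 3: identification of the limit.} Let $s=0$. Then $\omega=0$ is the only frequency, and
\[
\nu_{t_{k+1}}-\nu_{t_k}=v^\top\bar a/n+\sqrt{\nu_{t_k}}\,v^\top\eta_k/\sqrt n .
\]
By Lemma \ref{lem:mart}, the limit of $\nu_{T\cdot}$ solves \eqref{cir} with $\cM=\cM^0$. By pathwise uniqueness it is adapted to $\cM$, and so is $\cJ$. The martingales $\cS^0-V^{-1}\cM$ and $\cG$ are orthogonal to each other and to $\cM$, and their brackets are functions of $\cM$. They are therefore integrals of functions of $\cM$ against independent Brownian motions which are independent of $\cM$. So $(\cS^0,\cG_1)$ has the joint law with $\cM$ described in \eqref{limcrit}.

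Let $s>0$. The limit brackets are deterministic, so the limit is Gaussian and $\cG$ is independent of the $\cZ^\omega$. For fixed $L$, the increments before time $L$ are negligible. The same convergence thus holds under $\P(\,\cdot\,|F)$ for every $F\in\cF_L$ of positive probability. Hence it holds jointly with $\xi$, and the limit is independent of $\xi$.

\smallskip\emph{Step 4: the range of $P_0$.} We claim that
\begin{equation}\label{neutral}
\frac1n\sum_k\Big|\sqrt TP_0f_{t_k}-\sum_\omega e^{\ii\omega t_k}\cX^{n,\omega}_{k/n}\Big|^2\toP0
\end{equation}
for adapted processes $\cX^{n,\omega}$ which converge to $\cX^\omega$ jointly with those of Step 2. If $s=0$, this is immediate with $\cX_t^{n,0}=\sqrt{\nu_{\underline{Tt}}}\,u$ and $\cX^0=\sqrt{\cY}\,u$. With this notation the two integrals in \eqref{limcrit} are $U_0$ and $I_0$ of \eqref{U0}.

If $s>0$, define $\cX^{n,\omega}$ by \eqref{calX} with $\cM^{n,\omega}$ in place of $\cM^\omega$. After an integration by parts, \eqref{calX} is continuous in $\cM^\omega$ for the uniform norm, which gives the convergence. Let $\widehat\cM^{n,\omega}_t=T^{-1/2}\int_0^{Tt}e^{-(\ii\omega+s/2)r}dM_r$. In \eqref{voc} use
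\[
w_{\ell j}^\top e^{At}=e^{\ii\omega_\ell t}\sum_{l<j}\frac{t^l}{l!}\,w_{\ell,j-l}^\top .
\]
After multiplication by $T^{1/2-j}$, only the martingale term with $l=j-1$ survives. Uniformly in $t\le1$,
\[
\sqrt{T\nu_{Tt}}\,w_{\ell j}^\top f_{Tt}=e^{\ii\omega_\ell Tt}\int_0^t\frac{(t-r)^{j-1}}{(j-1)!}w_{\ell1}^\top d\widehat\cM_r^{n,\omega_\ell}+O_{L^2}(T^{-1/2}).
\]
The increment of $\widehat\cM^{n,\omega}$ over $[k/n,(k+1)/n]$ is $n^{-1/2}e^{-\ii\omega t_k}\sqrt{\nu_{t_k}}\eta_k$ plus a martingale difference of variance $O(\Delta^2/n)$. Its oscillations inside these intervals are uniformly negligible by \eqref{kunita} with $q=4$. We discard the terms with $t_k<\sqrt T$ and replace $\nu_{t_k}$ by $\nu_{\sqrt T}$ in the others, using Doob's inequality and Lemma \ref{lem:xi}. This shows that $\widehat\cM^{n,\omega}-\sqrt\Xi\,\cM^{n,\omega}\to0$ uniformly in probability. With \eqref{as}, this proves \eqref{neutral}.

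In both cases, \eqref{neutral} and Lenglart's inequality give
\[
U_n(hP_0)=\sum_\omega\int_0^1(h\cX_{t-}^{n,\omega})^\top d\cS_t^{n,-\omega}+o_\P(1).
\]
By Lemma \ref{lem:mart} this converges to $U_0(h)$. Moreover $I_n(h(P_-+P_0))$ converges jointly to $I_-(h)+I_0(h)$. Here the cross terms are removed as in Step 2, with the $\cX^{n,\omega}$ counted among the slow factors. For $s=0$, the convergence of $(U_n,I_n)$ is proved.

\smallskip\emph{Step 5: the range of $P_+$.} Let $s>0$. We have $P_+f_t=\nu_t^{-1/2}e^{-A(T-t)}e^{-Bt}P_+Y_t$, and $\Delta N_{T-t}\to\rho\,\Xi e^{-st}$ in the discrete case. Dominated convergence gives $I_n(hP_+)\to I_+(h)$ almost surely.

Let $T'=\underline{T-\sqrt T}$. The formula for $P_+f_t$ and the last bound of Lemma \ref{lem:negl} give
\[
\Delta\sum_{t_k<T'}|P_+f_{t_k}|^2+\Delta\sum_{t_k\ge T'}|(P_-+P_0)f_{t_k}|^2\toP0 .
\]
Hence the remaining cross terms of $I_n$ vanish. Up to $o_\P(1)$, the variables $U_n(h(P_-+P_0))$, $I_n$ and $\xi$ are $\cF_{T'}$-measurable, while $U_n(hP_+)$ is a sum of martingale differences after $T'$. Their conditional variances add up to $I_+(h)+o_\P(1)$ by \eqref{cov}. Their conditional fourth moments add up to $O(\Delta^2\sum_k|f_{t_k}|^4)=o_\P(1)$. The martingale central limit theorem, applied conditionally on $\cF_{T'}$, yields
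\[
\E[e^{\ii U_n(hP_+)}\,|\,\cF_{T'}]\toP e^{-I_+(h)/2}.
\]
Together with Steps 3 and 4, this proves convergence to \eqref{limsuper}.

\smallskip\emph{Step 6: properties of the limit.} Integrating out $G$ gives $\E e^{U(h)-I(h)/2}=\E e^{U_0(h)-I_0(h)/2}$. The variable $U_0(h)$ is the terminal value of a real continuous martingale with terminal bracket $I_0(h)$. Since $\sup_{t\le1}\E e^{c|\cX^\omega_t|^2}<\infty$ for small $c$, Novikov's criterion applies on short intervals, and the expectation is $1$.

The matrix $\Sigma$ has the same range as $P_-$, so $I_-(h)=0$ if and only if $hP_-=0$.

Next, $I_0(h)=0$ means that $h\cX^\omega\equiv0$ for all $\omega$. Almost surely this forces $hP_0=0$. For $s=0$ this is clear. For $s>0$ we must check that the iterated integrals in \eqref{calX} are linearly independent functions. Take a nontrivial linear relation among them, let $j$ be the least index occurring in it, and differentiate $j-1$ times. We find $w\ne0$ such that $w^\top\cM^\omega$ has finite variation, which contradicts $V>0$.

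Finally, $I_+(h)=0$ means that $h$ vanishes on the smallest $B$-invariant subspace containing $\xi$. This subspace is the range of $P_+$ if and only if $w^\top\xi\ne0$ for every left eigenvector $w$ whose eigenvalue has real part larger than $s/2$. For regular $B$ there are finitely many such $w$ up to scalars, and Lemma \ref{lem:xi} applies. An eigenspace of dimension at least two always contains some $w\ne0$ with $w^\top\xi=0$. Thus $I$ is almost surely positive definite if $B$ is regular, and almost surely singular otherwise.

If $P_0=0$, the limit is mixed normal by construction. Suppose that $P_0\ne0$. For a mixed normal limit, the law of $I$ under $e^{U(h)-I(h)/2}\,\P$ would not depend on $h$. Take $h=-\beta P_0$ with $\beta>0$. By Girsanov's theorem and \eqref{brackets}, $\cM^\omega$ acquires the drift $-\beta\cX^\omega$. If $s=0$, then $\cY$ has drift $v^\top\bar a-\beta\cY$. If $s>0$, then $w_{\ell1}^\top\cX^{\omega_\ell}$ is an Ornstein--Uhlenbeck process with mean reversion $\beta$. In both cases $\int_0^1|w_{\ell1}^\top\cX_t^{\omega_\ell}|^2dt\to0$ in law as $\beta\to\infty$. For $h'=\mathbf 1\operatorname{Re}w_{\ell1}^\top$, the variable $I(h')$ lies between two positive multiples of this integral, which is almost surely positive. So its law depends on $\beta$, and LAMN fails.
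\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}
\begin{proof}
The function \eqref{girsanov} is exactly quadratic in $h$. Its coefficients differ from those of $U_n-\frac12I_n$ by $o_\P(1)$, and $I$ is positive definite. Hence the MLE is central.

For $\widetilde B_n$ we may pass to a subsequence along which $\rho$ and $\tau$ exist. Put $\beta_k=N_{t_k}/(1+\mathbf 1^\top Y_{t_k})$, which lies between two positive constants, and
\[
K_n=\sqrt\Delta\sum_k\beta_k\eta_kf_{t_k}^\top,\qquad H_n=\Delta\sum_k\beta_kf_{t_k}f_{t_k}^\top,\qquad b_n=\Delta\sum_k\beta_kN_{t_k}^{-1/2}f_{t_k}.
\]
Then $K_n$, $H_n$ and $T^{-1/2}b_n$ are $O_\P(1)$. So is $H_n^{-1}$: for $s\ge0$ because $\tr(hH_nh^\top)\ge cI_n(h)$, and for $s<0$ by \eqref{lln}. For $B'=B+h\varphi_T$,
\[
\mathcal E_n(B')\varphi_T^\top=K_n-\frac{e^{B'\Delta}-e^{B\Delta}}\Delta\varphi_T^{-1}H_n-\frac1\Delta\int_0^\Delta(e^{B'r}-e^{Br})\bar a\,dr\;b_n^\top .
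\]
Let $|B'|\le\Delta^{-1/2}$. Duhamel's formula and \eqref{ratebounds} give
\[
\frac{e^{B'\Delta}-e^{B\Delta}}\Delta\varphi_T^{-1}=\int_0^1e^{B'\Delta r}\,h\,e^{\varphi_TB\varphi_T^{-1}\Delta(1-r)}dr=h+O(\sqrt\Delta|h|),
\]
and the term containing $b_n$ is $O(\Delta|h|T^{-1/2}|b_n|)$. Therefore $\mathcal E_n(B')\varphi_T^\top=K_n-hH_n+o_\P(1)|h|$, uniformly over this ball. By Brouwer's theorem a solution exists with probability tending to one, and every solution satisfies
\[
(\widetilde B_n-B)\varphi_T^{-1}=K_nH_n^{-1}+o_\P(1)=O_\P(1).
\]

In the three listed cases $\cJ$ and $\cJ^+$ equal $V^{-1}$, and $\Delta\sum_k|f_{t_k}|^2|\cJ_{n,k}-V^{-1}|\toP0$ by Steps 2 and 5. By \eqref{cov},
\[
\E_k|\zeta_k-V^{-1}\eta_k|^2=\tr(\cJ_{n,k}-V^{-1})+O(|\eps_k|).
\]
Also $\beta_k\to1$ as $Y_{t_k}/N_{t_k}\to u$. Hence $U_n(h)=\tr(h^\top V^{-1}K_n)+o_\P(1)$ and $I_n(h)=\tr(h^\top V^{-1}hH_n)+o_\P(1)$. The maximizer of $U_n-\frac12I_n$ is thus $K_nH_n^{-1}+o_\P(1)$.
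\end{proof}

\subsection{Proof of Theorem \ref{thm:no}}
\begin{proof}
(i) Fix $\theta$ and write $w=w_\theta$. The matrices $B_\theta$ and $B$ agree on the $B$-invariant hyperplane $w^\perp$, which contains $u$, and $w^\top B_\theta=(s/2-\delta)w^\top$. So $B_\theta$ has the same $s$, $u$ and $D$ as $B$, and one copy of $\lambda$ has moved to $s/2-\delta$. In particular $B_\theta$ is regular. We now work under $\P^{B_\theta}$, and $W,N,\nu,\varphi_T$ refer to $B_\theta$. Let $\mathbb Q=\int_0^1\P^{B_{\theta'}}d\theta'$. On the $\sigma$-field of the path up to time $T$,
\begin{equation}\label{factor}
\frac{d\mathbb Q}{d\P^B}=\frac{d\P^{B_\theta}}{d\P^B}\int_0^1\frac{d\P^{B_{\theta'}}}{d\P^{B_\theta}}\,d\theta' .
\end{equation}
We show that the integral is $O_\P(e^{-\delta T})$ and that the first factor is $e^{\delta T+O_\P(1)}$.

\emph{The integral.} Put $h=(B_{\theta'}-B_\theta)\varphi_T^{-1}$. Formula \eqref{girsanov} is exactly quadratic in $h$, and Theorem \ref{thm:super} applies at the regular point $B_\theta$. So for large $K$, with probability close to one for all large $T$, the integrand is at most $\exp(K-|h|^2/K)$ for all $\theta'$. Choose $x$ with $Bx=\lambda x$, $w'^\top x=\theta$ and $w''^\top x=1$. Then $B_\theta x=\lambda x$ and $\varphi_T^{-1}x=e^{\delta T}x$. Thus
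\[
|hx|=2\delta e^{\delta T}|Dw_{\theta'}|\,|w_{\theta'}^\top x|\ge ce^{\delta T}|\theta-\theta'| ,
\]
and integrating in $\theta'$ gives the bound.

\emph{The first factor.} By \eqref{girsanov}, its logarithm is $\int_0^Tg_t^\top dW_t+\frac12\int_0^T|g_t|^2dt$, where now
\[
g_t=-2\delta\,z_t\,D(Y_t/N_t)^{-1/2}Dw,\qquad z_t=w^\top Y_t/\sqrt{N_t}.
\]
Let $\beta=w^\top D^{1/2}W$, a standard Brownian motion. Put $\tilde z_t=\int_0^te^{-\delta(t-r)}d\beta_r$ and $\tilde g_t=-2\delta\tilde z_tD^{1/2}w$. Since $\mu=0$, \eqref{voc} and Lemma \ref{lem:xi} give
\begin{align*}
\sqrt{\nu_t}\,z_t&=\int_{t/2}^te^{-\delta(t-r)}w^\top D(e^{-sr}Y_r)^{1/2}dW_r+O_{L^2}(e^{-ct}),\\
\sqrt{\nu_t}\,\tilde z_t&=\int_{t/2}^te^{-\delta(t-r)}w^\top D(\nu_{t/2}u)^{1/2}dW_r+O_{L^2}(e^{-ct}).
\end{align*}
The second moment of the difference of the two integrals is at most
\[
C\sup_{r\ge t/2}\E|e^{-sr}Y_r-\nu_{t/2}u|\le Ce^{-ct}.
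\]
With \eqref{as}, this gives $\int_0^\infty e^{ct}|g_t-\tilde g_t|^2dt<\infty$ almost surely for a smaller $c>0$. Replacing $g$ by $\tilde g$ therefore changes the logarithm by a term which converges almost surely. By It\^o's formula for $\tilde z^2$,
\[
\int_0^T\tilde g_t^\top dW_t+\frac12\int_0^T|\tilde g_t|^2dt=-2\delta\int_0^T\tilde z_t\,d\beta_t+2\delta^2\int_0^T\tilde z_t^2dt=\delta T-\delta\tilde z_T^2 .
\]
This proves the claim on the first factor. Since that factor tends to infinity, $\P^{B_\theta}\perp\P^B$.

\emph{Conclusion.} The density \eqref{factor}, call it $\ell_T$, is $O_\P(1)$ under each $\P^{B_\theta}$. By dominated convergence it is $O_\P(1)$ under $\mathbb Q$. For every event $F$ determined by a bounded time interval,
\[
\mathbb Q(F)\le K\P^B(F)+\limsup_{T\to\infty}\mathbb Q(\ell_T>K).
\]
This extends to all events by approximation, and letting $K\to\infty$ gives $\mathbb Q\ll\P^B$. If $B_n\to B$ in $\P^B$-probability, then also in $\mathbb Q$-probability. Some subsequence then converges to $B$ almost surely under $\P^{B_\theta}$ for almost every $\theta$. As $B_\theta\ne B$, the estimator is inconsistent at these points.

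(ii) If $d\le2$, all eigenvalues are simple, and Theorem \ref{thm:est} provides consistent estimators. If $d\ge3$, take $B=\Id+d^{-1}\mathbf 1\mathbf 1^\top+\delta P$, where $P$ is the orthogonal projection onto a plane in $\mathbf 1^\perp$. For small $\delta>0$ we have $s=2$, the eigenvalue $1+\delta$ is double, and any remaining eigenvalues equal $1$. The off-diagonal entries of $B$ and of all the $B_\theta$ are positive, so (i) applies. It covers estimators based on discrete data, since these are functions of the path.
\end{proof}

\section{Technical results}\label{sec:tech}

\subsection{Proof of Proposition \ref{prop:transfer}}
\begin{proof}
Let $\mathcal H_n$ be the $\sigma$-field of the sample, so that the discrete likelihood ratio is $\E[L_n|\mathcal H_n]$. Put $\alpha_k=\sqrt\Delta\gamma_k$ and $L_n'=\prod_k\exp(\alpha_k^\top Z_k-\frac12|\alpha_k|^2)$. Then $\E L_n'=1$, and \eqref{freeze} gives $L_n-L_n'\toP0$. By uniform integrability of $L_n$,
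\[
\E\big|\E[L_n|\mathcal H_n]-\E[L_n'|\mathcal H_n]\big|\le\E|L_n-L_n'|=2\,\E(L_n-L_n')^+\to0 .
\]
The conditional law of $(Z_k,Y_{t_{k+1}})$ given $\cF_{t_k}$ depends only on $Y_{t_k}$. Given $\mathcal H_n$, the $Z_k$ are therefore independent, and the law of $Z_k$ depends only on $(Y_{t_k},Y_{t_{k+1}})$. Expanding each exponential, we obtain
\[
\E[L_n'|\mathcal H_n]=\prod_k(1+\alpha_k^\top S_k+r_k),\qquad\E_kr_k=0,\qquad\E_kr_k^2\le e^{|\alpha_k|^2}-1-|\alpha_k|^2 .
\]
By \eqref{freeze}, both $\sum_k\E_kr_k^2$ and $\sum_k\E_k(\alpha_k^\top S_k)^4\le3\sum_k|\alpha_k|^4$ are $o_\P(1)$. By Lenglart's inequality, so are
\[
\sum_kr_k,\qquad\sum_kr_k^2,\qquad\max_k|\alpha_k^\top S_k|,\qquad\sum_k\big((\alpha_k^\top S_k)^2-\E_k(\alpha_k^\top S_k)^2\big).
\]
Taylor's formula now gives the asserted expansion for $\log\E[L_n'|\mathcal H_n]$. This logarithm is $O_\P(1)$, so $\log\E[L_n|\mathcal H_n]$ has the same expansion.
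\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
\begin{proof}
Write $N=N(y)$ and $\E=\E_y$. To cover (i) and (ii) together, assume that $y/N\to x\in(0,\infty)^d$ and $\Delta N\to r$. In case (i) this holds along subsequences with $r=0$.

\emph{Step 1: freezing the coefficients.} By \eqref{voc}, $\eta=(\Delta N)^{-1/2}\int_0^\Delta e^{B(\Delta-t)}dM_t$. The process $\bar Y_t=Y_{t\Delta}/N$ satisfies $\E|\bar Y_t-\bar Y_{t'}|\le C\sqrt{\Delta|t-t'|}$ on $[0,1]$. For $0<\eps\le1$, define $\eta^\eps$ like $\eta$, but after time $(1-\eps)\Delta$ replace $Y$ by $Y_{(1-\eps)\Delta}$ in the integrands against $W$ and the $\widetilde\Pi_i$. The It\^o isometry and $|\sqrt b-\sqrt{b'}|^2\le|b-b'|$ give
\begin{equation}\label{frozen}
\E|\eta-\eta^\eps|^2\le C\int_{1-\eps}^1\E|\bar Y_t-\bar Y_{1-\eps}|\,dt\le C\Delta^{1/2}\eps^{3/2}.
\end{equation}
Take $\eps=1$. Up to $o(1)$ in $L^2$, the variable $\eta$ is a sum of three independent terms:
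\[
D(y/N)^{1/2}Z+\Lambda+(\Delta N)^{-1/2}(J_\Delta-\E J_\Delta).
\]
The last term has $L^1$ norm $O(\sqrt\Delta)$ and variance $O(1/N)$. The characteristic exponent of $\Lambda$ is
\[
\vartheta\mapsto\sum_i\frac{y_i}N\int\Delta N\Big(e^{\ii\vartheta^\top z/\sqrt{\Delta N}}-1-\frac{\ii\vartheta^\top z}{\sqrt{\Delta N}}\Big)\mu_i(dz),
\]
and the integrand is bounded by $\frac12|\vartheta^\top z|^2$. By dominated convergence, $(Z,\eta)$ converges in law to $(Z,\eta_\infty)$, where $\eta_\infty=D(x)^{1/2}Z+\Lambda_\infty$ and $\Lambda_\infty$ is independent of $Z$. If $r=0$, then $\Lambda_\infty=0$. If $x=u$, then $\eta_\infty$ has density $p_r$. In that case $N\to\infty$, because $v^\top y/N=1-1/N$, and the first two limits in (ii) follow from the decomposition.

\emph{Step 2: convergence in total variation.} Let $F\ge0$ be bounded and Lipschitz. Let $\chi$ be a Lipschitz function with values in $[0,1]$ and compact support in $(0,\infty)^d$, equal to $1$ near $x$. Put
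\[
H=F(Z)\chi(\bar Y_1),\qquad H^\eps=F(W_{(1-\eps)\Delta}/\sqrt\Delta)\chi(\bar Y_{1-\eps}),\qquad\mathfrak m=\E[H;\eta\in\cdot\,].
\]
Then $\E|H-H^\eps|\le C\sqrt\eps$. Given $\cF_{(1-\eps)\Delta}$, $J$ and the Poisson measures, $\eta^\eps$ is Gaussian. Its covariance is at least $c\eps\,\Id$ on $\{H^\eps\ne0\}$.

Let $\phi$ have norm at most $1$ in the space $C^{1/5}_b$ of bounded H\"older functions, and let $b\in\R^d$. We replace $H$ by $H^\eps$, then $\eta$ by $\eta^\eps$ using \eqref{frozen}, and then shift the Gaussian density. This gives
\[
\big|\E H(\phi(\eta+b)-\phi(\eta))\big|\le C\big(|b|^{1/5}\eps^{1/2}+\eps^{3/20}+|b|\eps^{-1/2}\big).
\]
For $|b|\le1$ choose $\eps=|b|^{3/2}$. The bound becomes $C|b|^{9/40}$, which also holds trivially for $|b|>1$.

Let $\mathsf g_t=\mathcal N(0,t\,\Id)$ with $t\le1$. If $|\phi|\le1$, then $\phi*\mathsf g_t$ has $C^{1/5}_b$ norm at most $Ct^{-1/10}$. Applying the last bound to $\phi*\mathsf g_t$ and integrating over $b$ against $\mathsf g_t$, we get
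\[
\|\mathfrak m*\mathsf g_{2t}-\mathfrak m*\mathsf g_t\|_{TV}\le Ct^{9/80-1/10}=Ct^{1/80}.
\]
Summing over dyadic scales gives $\|\mathfrak m*\mathsf g_t-\mathfrak m\|_{TV}\le Ct^{1/80}$, uniformly along the sequence.

By Step 1 and $\chi(\bar Y_1)\toP1$, the measure $\mathfrak m$ converges weakly to the absolutely continuous measure $\E[F(Z);\eta_\infty\in\cdot\,]$. For fixed $t$, the convolutions with $\mathsf g_t$ converge in total variation by Scheff\'e's lemma. So $\mathfrak m$ itself converges in total variation. We may drop $\chi$, and by linearity and truncation we may take for $F$ a coordinate function. Thus, in total variation,
\begin{equation}\label{tv}
\P(\eta\in\cdot\,)\to\P(\eta_\infty\in\cdot\,),\qquad\E[Z;\eta\in\cdot\,]\to\E[Z;\eta_\infty\in\cdot\,].
\end{equation}

\emph{Step 3: the conditional expectation.} We have $S=\E[Z|\eta]$. Put $S_\infty=\E[Z|\eta_\infty]$. For bounded measurable $\phi:\R^d\to\R^d$, the quantity $\E|S-\phi(\eta)|$ is the total variation of the vector measure $\E[Z-\phi(\eta);\eta\in\cdot\,]$. By \eqref{tv} it converges to $\E|S_\infty-\phi(\eta_\infty)|$, which can be made arbitrarily small. Also $\phi(\eta)\to\phi(\eta_\infty)$ in law. Hence $S\to S_\infty$ in law. As $\E|S|^4\le\E|Z|^4$, we get $\E SS^\top\to\E S_\infty S_\infty^\top$.

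If $r=0$, then $S_\infty=Z$, so $\E|S-Z|^2=d-\E|S|^2\to0$. This is (i). If $x=u$, Gaussian integration by parts gives $S_\infty=-D^{1/2}\nabla\log p_r(\eta_\infty)$, which completes (ii).

For (iii), note that every $r\in[0,\infty]$ arises in (ii). A diagonal argument then shows that $\cI$ is continuous. The upper bound is $\E S_\infty S_\infty^\top\le\Id$. The lower bound is the Cram\'er--Rao inequality, since $p_r$ has covariance at most $V$. Equality $\cI(r)=D^{-1}$ would make $Z$, hence $\Lambda_\infty$, a function of $\eta_\infty$. But the conditional law of $\Lambda_\infty$ given $\eta_\infty$ is equivalent to its law, which is not a point mass when $\mu\ne0$ and $r>0$.
\end{proof}

\section{Proof of negligible contributions}\label{sec:negl}

In this section $s\ge0$. The process $X_t=Y_t/\sqrt{\varrho_t}$ satisfies
\begin{equation}\label{X}
dX_t=AX_t\,dt+\varrho_t^{-1/2}(\bar a\,dt+dM_t).
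\end{equation}
By Lemma \ref{lem:mom}, $\nu_t$ and $P_-X_t=\sqrt{\nu_t}R_t$ are bounded in every $L^q$, uniformly in $t\le T$. Moreover,
\begin{equation}\label{bracketM}
\varrho_t^{-1}d\langle M\rangle_t=(\nu_tV+e_t)\,dt,\qquad\int_0^T\E|e_t|\,dt=O(\sqrt T).
\end{equation}
Indeed $|e_t|\le C(1+|Y_t-N_tu|)/\varrho_t$. For $s=0$ we have $Y_t-N_tu=\sqrt{N_t}R_t-u$, and for $s>0$ we use Lemma \ref{lem:xi}.

\subsection{Proof of Lemma \ref{lem:avg}}
\begin{proof}
Let $s=0$. Then $\nu_{Tt}=\nu_0+v^\top\bar a\,t+v^\top M_{Tt}/T$. By \eqref{bracketM}, the martingale term has bracket $v^\top Vv\int_0^t\nu_{Tr}dr+o_\P(1)$. The expected sum of the fourth powers of its jumps is $O(T^{-2})$. As \eqref{cir} has a unique solution, the diffusion approximation theorem \cite[Theorem 7.4.1]{EK} gives $\nu_{T\cdot}\to\cY$ in law.

Now let $s\ge0$ and $\Gamma_t=\nu_tR_tR_t^\top=P_-X_t(P_-X_t)^\top$. By It\^o's formula, \eqref{X} and \eqref{bracketM},
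\[
\int_0^{Tt}\big(A\Gamma_r+\Gamma_rA^\top+\nu_rP_-VP_-^\top\big)dr=O_\P(\sqrt T).
\]
The right side collects the boundary terms, the terms in $\bar a$ and $e_r$, and martingales of variance $O(T)$. The map $\Gamma\mapsto A\Gamma+\Gamma A^\top$ is invertible on the matrices with $\Gamma=P_-\Gamma P_-^\top$, and it sends $\Sigma$ to $-P_-VP_-^\top$. In the same way we apply It\^o's formula to $e^{\ii\omega t}P_-X_t$ and invert $A+\ii\omega\Id$ on the range of $P_-$. We obtain
\[
\int_0^t\nu_{Tr}(R_{Tr}R_{Tr}^\top-\Sigma)\,dr\toP0,\qquad\int_0^t\sqrt{\nu_{Tr}}\,e^{\ii\omega Tr}R_{Tr}\,dr\toP0 .
\]
By Lemma \ref{lem:weak}, we may multiply the integrands by $(\nu_{Tr}\vee\eps)^{-1}$ and $(\nu_{Tr}\vee\eps)^{-1/2}$ respectively. The resulting integrals differ from the desired ones by at most $C\int_0^1(1+|R_{Tr}|^2)\mathbf 1_{\{\nu_{Tr}\le\eps\}}dr$. Its mean tends to $0$ as $T\to\infty$ and then $\eps\to0$, by Lemma \ref{lem:mom}(iv) and the positivity of $\cY_r$ and $\Xi$.
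\end{proof}

\subsection{Proof of Lemma \ref{lem:negl}}
\begin{proof}
\emph{Critical case.} The variable $\sqrt Tf_t=R_t+\sqrt{\nu_t}(1-1/N_t)u$ is bounded in every $L^q$. Hence $\Delta\sum_k\E|f_{t_k}|^2\le C$ and $\Delta^2\sum_k\E|f_{t_k}|^4\le C/n$. This gives the bound on the sum and the convergence of the maximum.

Fix $r\in(0,1]$ and let $t=Tr$. By Lemma \ref{lem:avg}, $N_t\to\infty$ in probability, so $Y_t/N_t-u=R_t/\sqrt{N_t}-u/N_t\toP0$. The same holds at time $\underline t$. Since $BP_0=0$, \eqref{voc} gives
\[
\E[|Y_t-Y_{\underline t}|^2\,|\,\cF_{\underline t}]\le C\Delta N_{\underline t}(1+|R_{\underline t}|^2).
\]
Therefore $N_t/N_{\underline t}\toP1$ and $\sqrt T(f_t-f_{\underline t})\toP0$.

After the substitution $t=Tr$, each of the three remaining expressions is thus an integral over $[0,1]$ whose integrand tends to $0$ in probability for every $r>0$. On $\{t\ge1\}$ the integrands are bounded in $L^p$ for some $p>1$, by Lemma \ref{lem:mom}(iii) and $|D(Y_t/N_t)^{-1}|\le CQ_t$. The part $\{t\le1\}$ is $O_\P(1/T)$ by Lemma \ref{lem:girsanov}. So the three expressions tend to $0$.

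\emph{Supercritical case.} Put $\tilde f_t=\varphi_TX_t=\sqrt{\nu_t}f_t$. We have $\|P_-\tilde f_t\|_4\le CT^{-1/2}$ by Lemma \ref{lem:mom}. The same bound holds for $P_0\tilde f_t$ by \eqref{X}, \eqref{ratebounds} and \eqref{kunita}. Lemma \ref{lem:xi} gives $\|P_+\tilde f_t\|_4\le Ce^{-c(T-t)}$. Hence
\[
\Delta\sum_k\E|\tilde f_{t_k}|^2\le C,\qquad\Delta^2\sum_k\E|\tilde f_{t_k}|^4\le C\Delta,\qquad\int_0^L\E\big(|\tilde f_t|^2+|\tilde f_{\underline t}|^2\big)dt\to0
\]
for each fixed $L$. By \eqref{X}, $d\tilde f_t=\varphi_TA\varphi_T^{-1}\tilde f_t\,dt+\varphi_Te^{-st/2}(\bar a\,dt+dM_t)$. With \eqref{ratebounds} this gives $\int_0^T\E|\tilde f_t-\tilde f_{\underline t}|^2dt\le C\Delta$.

By \eqref{as}, the factors
\[
|\nu_t^{-1/2}-\nu_{\underline t}^{-1/2}|,\qquad|D(Y_t/N_t)^{-1/2}-D^{-1/2}|,\qquad\mathbf 1_{\{|Y_t/N_t-u|>\eps\}}
\]
are almost surely bounded, and they are uniformly small on $[L,\infty)$ for large $L$. The factor $\nu_t^{-1/2}$ is almost surely bounded as well. Splitting each expression at time $L$, and letting first $n$ and then $L$ tend to infinity, proves all the assertions.
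\end{proof}

\section{Appendix A: Proof of technical results}

By (A2) we can fix $\delta_0>0$ such that, for all $i$,
\[
\kappa_i:=\frac12\Big(\sigma_i^2+\int_{z_i\le\delta_0}z_i^2\mu_i(dz)\Big)<a_i .
\]
Put $K_i=1+|B_{ii}|+\int_{z_i>\delta_0}z_i\,\mu_i(dz)$. The canonical basis of $\R^d$ is $\mathbf e_1,\dots,\mathbf e_d$.

\subsection{Proof of Lemma \ref{lem:girsanov}}
\begin{proof}
Apply the generator to $F(y)=y_i^{-\eps}$. Since $F$ is decreasing and $B_{ij}\ge\int z_i\mu_j(dz)$, the immigration jumps and the terms proportional to $y_j$, $j\ne i$, are nonpositive. By Taylor's formula the remaining terms are at most
\[
\eps\big((1+\eps)\kappa_i-a_i\big)y_i^{-\eps-1}+\eps K_iF(y),
\]
which is at most $K_iF(y)$ for small $\eps$. So $e^{-K_it}F(Y_t)$, stopped when $Y^i$ first reaches $1/l$, is a supermartingale. Letting $l\to\infty$ proves the first assertion.

Consequently $\int_0^T|g_t|^2dt<\infty$ almost surely under both parameters. The two laws solve well-posed martingale problems which differ only in the drift. Girsanov's theorem, localized at the exit times from compact subsets of $(0,\infty)^d$, gives \eqref{girsanov}; see \cite[Section III.5]{JS}.
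\end{proof}

\subsection{Proof of Lemma \ref{lem:mom}}
\begin{proof}
(i), (ii). The bounds on the first moment of $N_t$ are read off from \eqref{voc} and $|e^{Bt}|\le Ce^{st}$. If $\|N_t\|_{q/2}\le CN(y)$ on $[0,L]$ under $\P_y$, then \eqref{voc} and \eqref{kunita} give the first bound in (i), and hence $\|N_t\|_q\le CN(y)$. Induction over $q=2,4,8,\dots$ proves that bound for all $q$. The same induction proves (ii). The bounds on $\eta_k$ follow from \eqref{kunita} on $[0,\Delta]$.

(iii) For $j\ne i$ we have $\partial_j\Phi_i\ge B_{ji}-\int z_j\mu_i(dz)\ge0$. Thus $\Phi_i(x)\ge\Phi_i(x_i\mathbf e_i)\ge-K_ix_i-\kappa_ix_i^2$. Comparison with the corresponding scalar Riccati equation gives
\[
\int_0^1\psi_t^i(r\mathbf e_i)\,dt\ge\kappa_i^{-1}\log(1+cr).
\]
The function $r\mapsto\psi_1^j(r\mathbf e_i)$ is a Laplace exponent, hence concave and nondecreasing. Its derivative at $0$ is $(e^B)_{ij}$, which is positive by irreducibility. So $\psi_1^j(r\mathbf e_i)\ge c(r\wedge1)$. For $1<p'<a_i/\kappa_i$, \eqref{laplace} yields
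\[
\E_y(Y_1^i)^{-p'}\le C\int_0^\infty r^{p'-1}e^{-c|y|(r\wedge1)}(1+cr)^{-a_i/\kappa_i}dr\le CN(y)^{-p'} .
\]
With (i) and H\"older's inequality, $\sup_y\E_yQ_1^p<\infty$ for some $p>1$. The Markov property at time $t-1$ gives (iii).

(iv) Work under $\P_y$ with $t\le L$, and let $F=\{N_t\ge\frac14e^{st}N(y)\}$. By (i), $\P_y(F^c)\le C_LN(y)^{-q/2}$. On $F^c$ we have $|R_t|\le C\sqrt{N_t}\le C_L\sqrt{N(y)}$. On $F$,
\[
|R_t|\le2|e^{At}P_-|\,|R_0|+C|Y_t-e^{Bt}y|/\sqrt{N(y)} .
\]
Hence $(\E_y|R_t|^q)^{1/q}\le2|e^{At}P_-|\,|R_0|+C_L$. Choose $L$ with $|e^{AL}P_-|\le1/4$. By the Markov property, $\|R_{t+L}\|_q\le\frac12\|R_t\|_q+C$, and (iv) follows by iteration.
\end{proof}

\subsection{Proof of Lemma \ref{lem:xi}}
\begin{proof}
By \eqref{voc}, $e^{-Bt}P_+Y_t=P_+y_0+\int_0^te^{-Br}P_+(\bar a\,dr+dM_r)$, and $|e^{-Br}P_+|\le Ce^{-(s/2+c)r}$. By \eqref{kunita} and Doob's inequality, this converges to a limit $\xi$, and the supremum of the error after time $t$ is $O(e^{-ct})$ in $L^q$. In particular this applies to $e^{-st}v^\top Y_t\to\Xi$.

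For $P'=\Id-uv^\top$ we have $|e^{Bt}P'|\le Ce^{(s-c)t}$. Then \eqref{voc} and \eqref{kunita} give $\|P'Y_t\|_q\le Ce^{(s-c)t}$ with a smaller $c$. Also $\|\sup_{r\le1}|Y_{t+r}-e^{Br}Y_t|\|_q\le Ce^{st/2}$. Summing over unit intervals proves the displayed bound.

The same arguments apply to the process $Y^0$ without immigration started at $\mathbf e_1$. Call its limits $\xi^0$ and $\Xi^0$. Since $\E\Xi^0=v_1>0$, the first coordinate of $Y^0$ tends to infinity with positive probability. Thus $\liminf_t\psi^1_t(\mathbf e_1)>0$. By \eqref{laplace} and $a_1>0$, it follows that $Y^1_t\to\infty$ in probability.

Let $w^\top B=\lambda w^\top$ with $w\ne0$ and $\operatorname{Re}\lambda>s/2$. The variance of $w^\top\xi^0$ is
\[
\int_0^\infty e^{-2t\operatorname{Re}\lambda}\,w^*V(e^{Bt}\mathbf e_1)w\,dt>0 .
\]
By the branching property, $w^\top\xi$ is distributed under $\P_y$ as a sum of $\lfloor y_1\rfloor$ independent copies of $w^\top\xi^0$ and one further independent term. The Kolmogorov--Rogozin inequality, applied to the real or the imaginary part, shows that $\P_y(w^\top\xi=0)\le C(1+y_1)^{-1/2}$. By the Markov property, $\P(w^\top\xi=0)\le C\,\E(1+Y_t^1)^{-1/2}$, which tends to $0$.
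\end{proof}

\section{Appendix B: Useful results}

Kunita's inequality \cite[Theorem 4.4.23]{App}, the Burkholder--Davis--Gundy inequality and (A1) give, for a deterministic matrix function $F$ and $q\ge2$,
\begin{equation}\label{kunita}
\Big\|\int_0^tF_r\,dM_r\Big\|_q^2\le C\int_0^t|F_r|^2\|N_r\|_{q/2}\,dr+C\Big(\int_0^t|F_r|^q\,\E N_r\,dr\Big)^{2/q}.
\end{equation}

We use Lenglart's inequality \cite[I.3.30]{JS} in the following form. If martingale differences $x_k$ satisfy $\sum_k\E_k|x_k|^2=o_\P(1)$, then $\sum_kx_k$ and $\sum_k|x_k|^2$ are $o_\P(1)$. The same holds with $O_\P(1)$ throughout.

The Kolmogorov--Rogozin inequality implies that the largest atom of a sum of $l$ independent copies of a nonconstant real random variable is $O(l^{-1/2})$.

\begin{lemma}[{\cite[Sections VI.4, VI.6 and IX.1]{JS}}]\label{lem:mart}
Let $\mathcal N^n$ be square integrable martingales on $[0,1]$, started at $0$. Assume that the expected sum of the fourth powers of their jumps tends to $0$, that their predictable brackets are tight with continuous limits, and that $\langle\mathcal N^n\rangle_1$ is bounded in $L^2$. Let $H^n$ be adapted c\`adl\`ag processes, tight with continuous limits. Then $(\mathcal N^n,\langle\mathcal N^n\rangle,H^n)$ is tight. For every limit $(\mathcal N,\mathcal A,H)$ along a subsequence, $\mathcal N$ is a continuous martingale with bracket $\mathcal A$ in the filtration of the triple, and $\int H^n_-\,d\mathcal N^n$ converges jointly to $\int H\,d\mathcal N$.
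\end{lemma}

\begin{lemma}\label{lem:weak}
Let $F_n$ be processes on $[0,1]$ with $\sup_n\E\int_0^1|F_n|^2dr<\infty$ and $\int_0^tF_n\,dr\toP0$ for every $t$. If the processes $\phi_n$ are tight in $L^2[0,1]$, then $\int_0^t\phi_nF_n\,dr\toP0$ for every $t$.
\end{lemma}
\begin{proof}
The claim is clear if $\phi_n$ is replaced by its averages over the cells of a fixed dyadic partition. As the partition is refined, these averaging operators converge to the identity uniformly on compact subsets of $L^2[0,1]$. The Cauchy--Schwarz inequality controls the error.
\end{proof}

\begin{thebibliography}{99}

\bibitem{App} D. Applebaum, \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed., Cambridge University Press, 2009.

\bibitem{AK} S. Asmussen and N. Keiding, Martingale central limit theorems and asymptotic estimation theory for multitype branching processes, \emph{Adv. Appl. Probab.} 10 (1978), 109--129.

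\bibitem{BBKP} M. Barczy, M. Ben Alaya, A. Kebaier and G. Pap, Asymptotic properties of maximum likelihood estimator for the growth rate for a jump-type CIR process based on continuous time observations, \emph{Stochastic Process. Appl.} 128 (2018), 1135--1164.

\bibitem{BKP} M. Barczy, K. K\"ormendi and G. Pap, Statistical inference for 2-type doubly symmetric critical irreducible continuous state and continuous time branching processes with immigration, arXiv:1406.3325.

\bibitem{BLP} M. Barczy, Z. Li and G. Pap, Stochastic differential equation with jumps for multi-type continuous state and continuous time branching processes with immigration, \emph{ALEA} 12 (2015), 129--169.

\bibitem{BPP} M. Barczy, S. Palau and G. Pap, Asymptotic behavior of projections of supercritical multi-type continuous state and continuous time branching processes with immigration, arXiv:1806.10559.

\bibitem{BP} M. Barczy and G. Pap, Asymptotic behavior of critical irreducible multi-type continuous state and continuous time branching processes with immigration, arXiv:1404.2242.

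\bibitem{BDW} I. G. Becheri, F. C. Drost and B. J. M. Werker, Asymptotic inference for jump diffusions with state-dependent intensity, \emph{Scand. J. Stat.} 43 (2016), 520--542.

\bibitem{BKPT} M. Ben Alaya, A. Kebaier, G. Pap and N. K. Tran, Local asymptotic properties for the growth rate of a jump-type CIR process, arXiv:1903.00358.

\bibitem{BKT} M. Ben Alaya, A. Kebaier and N. K. Tran, Local asymptotic properties for Cox--Ingersoll--Ross process with discrete observations, arXiv:1708.07070.

\bibitem{CW} N. H. Chan and C. Z. Wei, Limiting distributions of least squares estimates of unstable autoregressive processes, \emph{Ann. Statist.} 16 (1988), 367--401.

\bibitem{DR} A. Debussche and M. Romito, Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise, \emph{Probab. Theory Related Fields} 158 (2014), 575--596.

\bibitem{DFS} D. Duffie, D. Filipovi\'c and W. Schachermayer, Affine processes and applications in finance, \emph{Ann. Appl. Probab.} 13 (2003), 984--1053.

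\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FJR} M. Friesen, P. Jin and B. R\"udiger, Existence of densities for multi-type continuous-state branching processes with immigration, \emph{Stochastic Process. Appl.} 130 (2020), 5426--5452.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{J82} P. Jeganathan, On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal, \emph{Sankhy\=a Ser. A} 44 (1982), 173--212.

\bibitem{J95} P. Jeganathan, Some aspects of asymptotic theory with applications to time series models, \emph{Econometric Theory} 11 (1995), 818--887.

\bibitem{KS} H. Kesten and B. P. Stigum, Additional limit theorems for indecomposable multidimensional Galton--Watson processes, \emph{Ann. Math. Statist.} 37 (1966), 1463--1481.

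\bibitem{LY} L. Le Cam and G. L. Yang, On the preservation of local asymptotic normality under information loss, \emph{Ann. Statist.} 16 (1988), 483--520.

\bibitem{MT} F. Maaouia and A. Touati, Identification of multitype branching processes, \emph{Ann. Statist.} 33 (2005), 2655--2694.

\bibitem{Ning} B. Ning, Local asymptotic normality for Cox--Ingersoll--Ross drift parameters under high-frequency sampling and the strict Feller condition, arXiv:2611.19479.

\bibitem{O98} L. Overbeck, Estimation for continuous branching processes, \emph{Scand. J. Stat.} 25 (1998), 111--126.

\bibitem{PM} P. C. B. Phillips and T. Magdalinos, Inconsistent VAR regression with common explosive roots, \emph{Econometric Theory} 29 (2013), 808--837.

\bibitem{WW} C. Z. Wei and J. Winnicki, Estimation of the means in the branching process with immigration, \emph{Ann. Statist.} 18 (1990), 1757--1773.

\bibitem{Xu} W. Xu, Parameter estimation in two-type continuous-state branching processes with immigration, \emph{Statist. Probab. Lett.} 91 (2014), 124--134.

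\end{thebibliography}

\end{document}
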